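\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\pop}{\operatorname{pop}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\SD}{\textsc{DcDecode}}

\begin{document}
\title{On the Intractability of Decoding\\ Double Circulant Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cryptosystems HQC and BIKE rest on syndrome decoding for binary double circulant codes, that is, on finding a low-weight solution of $e_0+he_1=s$ in $\F[x]/(x^n-1)$. Decoding quasi-cyclic codes is $\mathrm{NP}$-complete when the number of circulant blocks may grow, but the case of two blocks has remained open. In this paper, we prove that it is $\mathrm{NP}$-complete. The result holds for prime $n$, with both error blocks of a prescribed weight between $n^{\varepsilon}$ and a small constant times $n$. This includes the cryptographic range $\Theta(\sqrt n)$, and the codes can be taken from a fixed low-density family. We then show that double circulant codes simulate all binary linear codes. A deterministic polynomial-time transformation multiplies the minimum distance and the distance to a target by a common factor, up to an error that rounding removes. Combined with recent results for general codes, this shows that both quantities are $\mathrm{NP}$-hard to approximate within $n^{c}$ for some $c>0$, and that decoding below half the minimum distance is $\mathrm{NP}$-hard under randomized reductions. The reductions are built from interleaving along a Sidon set, weight amplification, and folding into a cyclic ring.
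\end{abstract}

\begin{IEEEkeywords}
Double circulant codes, quasi-cyclic syndrome decoding, minimum distance, NP-completeness, HQC, BIKE.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{Q}{uasi-cyclic} codes are widely used in code-based cryptography because a circulant matrix is described by one row. The basic case is a \emph{double circulant code}, whose parity-check matrix consists of an identity block and one circulant block. Decoding such codes underlies both HQC~\cite{HQC}, which NIST has selected for standardization, and BIKE~\cite{BIKE}.

In polynomial form, an instance consists of $h,s\in\F[x]/(x^n-1)$, and the task is to find a low-weight pair with $e_0+he_1=s$. Both schemes take $n$ prime and errors of weight $\Theta(\sqrt n)$. HQC prescribes the weight of each block, and BIKE prescribes the total weight. The case $s=0$, with the zero solution excluded, is the minimum distance problem.

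For general binary linear codes, syndrome decoding~\cite{BMT78} and minimum distance~\cite{Vardy97} are $\mathrm{NP}$-complete. Both are now known to be hard to approximate within almost linear factors~\cite{Song,HS26}, and decoding remains hard below half the minimum distance~\cite{KL26}. Much less is known under cyclic symmetry. Berger et al.~\cite{BCGO09} proved $\mathrm{NP}$-completeness for quasi-cyclic codes in which the number of circulant blocks is part of the input. Further reductions from general codes to quasi-cyclic codes appear in~\cite{FFP23,ABP25}. Any parity-check matrix becomes quasi-cyclic if each entry is replaced by a multiple of an identity matrix, but this uses one block per entry. To our knowledge, no hardness result was known for two blocks, or for any fixed number of blocks. The designers of HQC point to the lack of a general complexity result when stating their assumption~\cite[Assumption~1]{HQC}. Hardness has recently been proved for cyclic and cyclotomic lattices~\cite{LFPa,LFPb,Wan26}, but those results concern the Euclidean norm over the integers.

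In this paper, we settle the two-block case. We first prove that syndrome decoding of double circulant codes is $\mathrm{NP}$-complete for prime $n$, under the weight conventions of both schemes and throughout a range of weights that contains $\Theta(\sqrt n)$ (Theorem~\ref{thm:exact} and Corollary~\ref{cor:exact}). We then transform an arbitrary binary linear code and target into a double circulant code and syndrome, preserving both the coset weight and the minimum distance up to a common scale (Theorem~\ref{thm:sim}). Hardness of minimum distance, of approximation within a polynomial factor, and of unique decoding then carries over to double circulant codes (Corollaries~\ref{cor:approx} and~\ref{cor:unique}).

All of these results concern the worst case. They do not establish the average-case assumptions of HQC or BIKE. They do show that, unless $\mathrm{P}=\mathrm{NP}$, the double circulant structure alone does not lead to a polynomial-time decoder.

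\section{Overview}\label{sec:overview}

The main obstacle is that a double circulant code has essentially one generator. A gadget placed anywhere in the code also occurs at all $n$ shifts, and a decoder is free to use the unintended copies. The argument that controls these copies is summarized in Fig.~\ref{fig:flow}.

First, Section~\ref{sec:inter} studies systems with a single unknown polynomial $v$ and a cost of the form $\sum_r|f_rv+t_r|$. We interleave the polynomials $f_r$ into one circulant block, so that each misplaced coefficient of $v$ can save only a limited amount. The other block charges at least this amount for every coefficient.

Second, Section~\ref{sec:exact} routes a formula through a permutation network that uses few distinct shifts. The formula is stored entirely in the syndrome, and the weight of each error block is controlled exactly.

Third, Section~\ref{sec:sim} stores an arbitrary generator matrix in a polynomial system. Here the key fact is that the weight of $(1+y)^e$ is determined by the binary digits of $e$. We choose exponents so that the intended products are heavy and all cross products are negligible. Further components ensure that no unintended $v$ gives a light codeword.

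\begin{figure}[t]
\centering
\begin{tikzpicture}[every node/.style={font=\footnotesize,align=center}]
\node[draw] (a) at (0,2.6) {NAE-3SAT};
\node[draw] (b) at (4.2,2.6) {Linear code and target};
\node[draw] (c) at (0,1.3) {System of binomials};
\node[draw] (d) at (4.2,1.3) {System of sums of\\ powers of $1+y$};
\node[draw] (e) at (0,0) {Decoding with\\ prescribed weights};
\node[draw] (f) at (4.2,0) {Minimum distance, approximation,\\ unique decoding};
\draw[->] (a)--node[right]{routing}(c);
\draw[->] (b)--node[right]{simulation}(d);
\draw[->] (c)--node[right]{interleaving}(e);
\draw[->] (d)--node[right]{folding}(f);
\end{tikzpicture}
\caption{The reductions of Section~\ref{sec:exact} (left) and Section~\ref{sec:sim} (right). Both end in double circulant codes.}
\label{fig:flow}
\end{figure}

Several ingredients are classical. Sidon sets were used to embed hard instances in circulant graphs in~\cite{CGV98}, and the passage between convolutional and quasi-cyclic codes goes back to~\cite{SvT79}. Replicating coordinates until the auxiliary ones no longer affect the optimum is a standard device; see~\cite{ABSS97}, and~\cite{Jia26} for its use under degree constraints. The weight bound behind Section~\ref{sec:sim} is due to Massey, Costello, and Justesen~\cite{MCJ73}.

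\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomials and Weights}

Intervals consist of integers, and logarithms are binary. For a Laurent polynomial $P$ over $\F$, let $P[q]$ be the coefficient at exponent $q$. The \emph{weight} $|P|$ is the number of nonzero coefficients, and $|P|_I$ counts only those with exponent in $I$. The same notation applies to vectors and to the ring
\[
R_n=\F[x]/(x^n-1),
\]
where exponents are read modulo $n$. Let $\pop(e)$ be the number of ones in the binary expansion of $e\geq0$. Note that $\pop(e+e')\leq\pop(e)+\pop(e')$. Put $\zeta=1+y$, and let $\ord P$ be the multiplicity of $\zeta$ in $P\in\F[y]$. Since $\zeta^{2^j}=1+y^{2^j}$, we have
\[
|\zeta^e|=2^{\pop(e)}.
\]

\begin{lemma}[Massey--Costello--Justesen~\cite{MCJ73}]\label{lem:mcj}
Every nonzero $P\in\F[y]$ satisfies $|P|\geq2^{\pop(\ord P)}$.
\end{lemma}

\begin{proof}
We use induction on $e=\ord P$, the case $e=0$ being trivial. Write
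\[
P=P_0^2+yP_1^2=(P_0+P_1)^2+\zeta P_1^2,
\]
so that $|P|=|P_0|+|P_1|$. The two terms on the right have even and odd order, respectively, unless they vanish. If $e=2e'$, then $\ord(P_0+P_1)=e'$, and $|P|\geq|P_0+P_1|\geq2^{\pop(e')}$. If $e=2e'+1$, then $\ord P_1=e'<\ord(P_0+P_1)$. Hence also $\ord P_0=e'$, and $|P|\geq2\cdot2^{\pop(e')}$.
\end{proof}

\begin{lemma}\label{lem:unit}
If $3\nmid n$, then $1+x^e+x^{2e}$ is a unit of $R_n$ for every integer $e$.
\end{lemma}

\begin{proof}
The roots of $1+X+X^2$ have order three, so it is coprime to $X^n-1$ in $\F[X]$. Substitute $X=x^e$ in a B\'ezout identity.
\end{proof}

\subsection{Problem Formulations}

\begin{definition}[Double circulant code]
For $h\in R_n$, let
\[
\cC_h=\{(e_0,e_1)\in R_n^2:e_0+he_1=0\}.
\]
Its minimum distance is denoted by $d(h)$. For $s\in R_n$, a \emph{solution} of $(h,s)$ is a pair with $e_0+he_1=s$, and its weight is $|e_0|+|e_1|$. The least weight of a solution is the \emph{coset weight} $\mu(h,s)$.
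\end{definition}

The following problems take as input $h$ and $s$, written as $n$-bit strings, and an integer $w$. All three belong to $\mathrm{NP}$.
\begin{itemize}
\item $\SD^{\leq}$: Is there a solution of weight at most $2w$?
\item $\SD^{=}$: Is there a solution of weight exactly $2w$? This is the convention of BIKE.
\item $\SD^{\mathrm{bal}}$: Is there a solution with $|e_0|=|e_1|=w$? This is the convention of HQC.
\end{itemize}
\emph{Unique decoding} is the following search problem. Given a linear code $\cC$ of minimum distance $d(\cC)$ and a word $\bb$ with $\dist(\bb,\cC)<d(\cC)/2$, find the nearest codeword. For $\cC_h$, this amounts to finding the lightest solution of $(h,s)$ when $\mu(h,s)<d(h)/2$.

\subsection{Complexity-Theoretic Background}

An instance of NAE-3SAT is a list of clauses with three literals each. It is \emph{satisfiable} if some assignment gives every clause both a true and a false literal. This problem is $\mathrm{NP}$-complete~\cite{Schaefer78}, and the usual reduction from 3SAT increases the number of clauses by a constant factor.

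\begin{theorem}[Known results for general codes]\label{thm:known}
Let the input be a binary linear code $\cC$ of length $N$ and, where relevant, a word $\bb$ and an integer $\tau\geq1$.
\begin{enumerate}
\item[(i)] Deciding whether $d(\cC)\leq\tau$ is $\mathrm{NP}$-complete~\cite{Vardy97}.
\item[(ii)] For every fixed $0<\varepsilon<1$, it is $\mathrm{NP}$-hard to distinguish $\dist(\bb,\cC)\leq\tau$ from $\dist(\bb,\cC)>N^{1-\varepsilon}\tau$ \cite{Song}, \cite[Theorem~1.1]{Gao26}. The same holds with $d(\cC)$ in place of $\dist(\bb,\cC)$ \cite[Theorem~1.6]{HS26}. Both reductions are deterministic.
\item[(iii)] Unique decoding is $\mathrm{NP}$-hard under randomized polynomial-time reductions~\cite{KL26}.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) are from recent preprints. We use them only in the last assertions of Corollaries~\ref{cor:approx} and~\ref{cor:unique}.

\section{Intermediate Transformations}\label{sec:inter}

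A \emph{polynomial system} is a list of pairs $(f_r,t_r)$, $1\leq r\leq\ell$, of polynomials in $\F[y]$. The pairs are called \emph{components} and may repeat. We assume that $\ell\geq3$ and that some $f_r$ is nonzero. The \emph{cost} and the \emph{homogeneous cost} of $v\in\F[y^{\pm1}]$ are
\[
c(v)=\sum_{r=1}^{\ell}|f_rv+t_r|,\qquad c_0(v)=\sum_{r=1}^{\ell}|f_rv|.
\]
This section shows how to express these costs with two circulant blocks.

\subsection{Interleaving}

We first merge all components into one. This requires integers $M\leq16\ell^2$ and $\beta_1,\ldots,\beta_\ell\in[0,M)$ such that the differences $\beta_r-\beta_{r'}$, $r\neq r'$, are nonzero and pairwise distinct modulo $M$. Following Erd\H{o}s and Tur\'an~\cite{ET41}, choose a prime $p\in[\ell,2\ell]$ and put $M=4p^2$ and $\beta_{i+1}=2pi+(i^2\bmod p)$ for $0\leq i<\ell$. The difference $\beta_{i+1}-\beta_{j+1}$ lies strictly between $-M/2$ and $M/2$. It determines $i-j$ and $i^2-j^2\bmod p$, and hence determines $i$ and $j$ when $i\neq j$. Define
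\begin{equation}\label{eq:interleave}
\Phi=\sum_{r}y^{\beta_r}f_r(y^M),\qquad T=\sum_{r}y^{\beta_r}t_r(y^M).
\end{equation}

\begin{lemma}\label{lem:interleave}
Suppose that $|f_r|\leq K$ for all $r$.
\begin{enumerate}
\item[(i)] \textbf{Intended inputs.} For every $v\in\F[y^{\pm1}]$, we have $|\Phi\,v(y^M)+T|=c(v)$.
\item[(ii)] \textbf{Arbitrary inputs.} Let $V\in\F[y^{\pm1}]$, and define $v$ by $v[q]=V[Mq]$. For $I\subseteq\Z$, let $\hat I=\{\beta_r+Mq:1\leq r\leq\ell,\ q\in I\}$. Then
\[
\sum_r|f_rv+t_r|_I\leq|\Phi V+T|_{\hat I}+K(|V|-|v|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $\Phi\,v(y^M)+T$ at $\beta_r+Mq$ is $(f_rv+t_r)[q]$, and all its other coefficients vanish. This proves (i).

For (ii), write $V=v(y^M)+V'$, so that $|V'|=|V|-|v|$. It suffices to show that $|\Phi V'|_{\hat I}\leq K|V'|$. Let $y^j$ be a monomial of $V'$; then $M\nmid j$. The summand $y^{j+\beta_{r'}}f_{r'}(y^M)$ of $\Phi y^j$ has an exponent in $\hat I$ only if $j\equiv\beta_r-\beta_{r'}\pmod M$ for some $r\neq r'$. This happens for at most one $r'$, so $|\Phi y^j|_{\hat I}\leq K$.
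\end{proof}

\subsection{Weight Amplification}

By Lemma~\ref{lem:interleave}, a misplaced coefficient saves at most $K$. To charge this amount, we use a polynomial in two new variables all of whose nonzero multiples are heavy. For $K\geq2$, put
\begin{equation}\label{eq:G}
G=\prod_{j=1}^{K}\bigl(1+z_1z_2^{j}+z_1^2z_2^{2j}\bigr).
\end{equation}

\begin{lemma}\label{lem:amplify}
We have $|G|\leq9K^3$, and every nonzero multiple of $G$ in $\F[z_1^{\pm1},z_2^{\pm1}]$ has weight at least $K$.
\end{lemma}

\begin{proof}
The degrees of $G$ in $z_1$ and $z_2$ are $2K$ and $K(K+1)$, which gives the first claim. The Newton polygon of a product is the Minkowski sum of the Newton polygons of its factors. Hence the polygon of a nonzero multiple of $G$ has an edge parallel to each of $(1,1),\ldots,(1,K)$. It therefore has at least $K$ vertices, and each vertex is the exponent of a nonzero term.
\end{proof}

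\subsection{Folding into a Cyclic Ring}

It remains to replace the variables $y,z_1,z_2$ by powers of $x$. The following lemma shows that this creates no new light solutions when $n$ is large.

\begin{lemma}\label{lem:fold}
Consider a system in which all $f_r$ and $t_r$ have degree less than $K$, where $K\geq2$, and let $w\geq1$. There is an integer $n_0\leq(\ell Kw)^{O(1)}$ with the following property. For every $n\geq n_0$ with $3\nmid n$, one can compute in time $n^{O(1)}$ elements $h,s\in R_n$ and an injective linear map $\iota$ from the polynomials of degree less than $K$ to $R_n$, such that $h$ does not depend on the $t_r$ and the following statements hold.
\begin{enumerate}
\item[(i)] \textbf{Embedding.} If $\deg v<K$, then the solution of $(h,s)$ with $e_1=\iota(v)$ has weight at most $c(v)+9K^4$. The codeword of $\cC_h$ with $e_1=\iota(v)$ has weight at most $c_0(v)+9K^4$.
\item[(ii)] \textbf{Extraction.} If $(h,s)$ has a solution of weight $w'\leq w$, then $c(v)\leq w'$ for some $v\in\F[y^{\pm1}]$. If $\cC_h$ has a nonzero word of weight $w'\leq w$, then $c_0(v)\leq w'$ for some $v\neq0$.
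\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Phi,T,G$ from \eqref{eq:interleave} and \eqref{eq:G}, and put
\[
\Delta=MK^2,\qquad Q=2(w+2)\Delta+1,\qquad n_0=Q^3.
\]
The polynomials $\Phi$, $G$, and $GT$ have all their exponents in $[0,\Delta]^3$. Let $\pi$ be the ring homomorphism to $R_n$ given by $y\mapsto x$, $z_1\mapsto x^Q$, $z_2\mapsto x^{Q^2}$. We also write $\pi$ for the induced map $\Z^3\to\Z/n\Z$ on exponents. With $\cB_j=[-j\Delta,j\Delta]^3$, this map is injective on $\cB_{w+2}$. By Lemma~\ref{lem:unit}, $\pi(G)$ is a unit. Define
\[
h=\pi(\Phi)\,\pi(G)^{-1},\quad s=\pi(T),\quad \iota(v)=\pi\bigl(G\,v(y^M)\bigr).
\]
The map $\iota$ is injective because $\deg v(y^M)<MK\leq n$.

(i) If $e_1=\iota(v)$, then $e_0=\pi(\Phi\,v(y^M)+T)$. Since $\pi$ does not increase weights, $|e_0|\leq c(v)$ and $|e_1|\leq|G||v|\leq9K^4$. For codewords, take $T=0$.

(ii) Let $(e_0,e_1)$ be a solution of weight $w'\leq w$, so that
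\[
\pi(G)e_0+\pi(\Phi)e_1=\pi(GT).
\]
Define $\tilde e_i:\Z^3\to\F$ by $\tilde e_i[p]=e_i[\pi(p)]$. Reading products as convolutions, and using injectivity, we obtain
\begin{equation}\label{eq:local}
(G\tilde e_0+\Phi\tilde e_1)[p]=(GT)[p]\qquad(p\in\cB_{w+2}).
\end{equation}
At most $w$ points of $\cB_{w+2}$ lie in the support of $\tilde e_0$ or $\tilde e_1$. Hence some shell $\cB_{j+1}\setminus\cB_j$ with $1\leq j\leq w+1$ contains none of them. Let $E_i$ be the Laurent polynomial obtained by restricting $\tilde e_i$ to $\cB_j$. Then $|E_0|+|E_1|\leq w'$, and we claim that
\[
GE_0+\Phi E_1=GT.
\]
The coefficient of the left side at $p$ depends only on the cube $p-[0,\Delta]^3$. If this cube meets $\cB_j$, it lies in $\cB_{j+1}$, where $E_i$ and $\tilde e_i$ agree, and \eqref{eq:local} applies. Otherwise $p\notin\cB_1$, and both sides vanish at $p$.

The nonzero polynomials $G$ and $\Phi$ involve disjoint sets of variables, so they are coprime. Thus $E_1=Gu$ and $E_0=\Phi u+T$ for some Laurent polynomial $u$. Let $V\in\F[y^{\pm1}]$ be the coefficient of $z_1^0z_2^0$ in $u$. Then $|E_0|\geq|\Phi V+T|$. For each $q$ with $V[q]=1$, the coefficient of $y^q$ in $E_1$ is a nonzero multiple of $G$. Hence $|E_1|\geq K|V|$ by Lemma~\ref{lem:amplify}. Lemma~\ref{lem:interleave}(ii) with $I=\Z$ now gives $c(v)\leq w'$.

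For a nonzero codeword, we have $e_1\neq0$, and after a cyclic shift $e_1[0]=1$. The same argument with $T=0$ gives $E_1\neq0$, so $u\neq0$. Multiply $u$ by a monomial to make its constant term one. This changes neither $|Gu|$ nor $|\Phi u|$, and the resulting $v$ has $v[0]=1$.
\end{proof}

\section{Syndrome Decoding with Prescribed Weights}\label{sec:exact}

Lemma~\ref{lem:fold} makes $n$ a large power of the error weight. To reach weights of order $\sqrt n$ and beyond, we now use components of weight at most two. For such components, the polynomial $1+x+x^2$ can take the place of $G$.

\subsection{Routing a Formula}

A \emph{constraint} is an equation $v[p]+v[q]=b$ with $p<q$ and $b\in\F$. Its \emph{shift} is $q-p$. Given a set of constraints, let $\viol(v)$ be the number that $v$ violates.

\begin{lemma}\label{lem:route}
From an NAE-3SAT formula with $m\geq2$ clauses, one can compute in polynomial time an even integer $N_0$, a set $D\subseteq[1,N_0)$, and constraints on distinct pairs in $[0,N_0)$ with shifts in $D$, such that the following statements hold.
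\begin{enumerate}
\item[(i)] If the formula is satisfiable, then some $v$ supported on $[0,N_0)$ has $|v|=N_0/2$ and $\viol(v)=2m$.
\item[(ii)] Otherwise, $\viol(v)>2m$ for every $v$.
\end{enumerate}
The construction has two versions, in both of which $N_0$ and $D$ depend only on $m$:
\begin{enumerate}
\item[(a)] $N_0=O(m^3)$ and $|D|=5$;
\item[(b)] $N_0=O(m\log m)$ and $|D|=O(\log m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use an array with $\nu\geq3m$ rows and columns $0,\ldots,S$. Its entry in row $i$ and column $j$ is $v[i+\nu j]$. In column $0$, list the $3m$ occurrences of literals, sorted by variable. Constrain consecutive occurrences of a variable to be equal if their signs agree, and unequal otherwise. In column $S$, list the occurrences by clause, and constrain the three entries of each clause to be pairwise unequal. So far all shifts are $1$ or $2$.

Extend the correspondence between the two lists to a permutation of the rows, and write it as a product of $S$ permutations $\pi_0,\ldots,\pi_{S-1}$, applied in this order. For all $i$ and $j<S$, constrain entry $(i,j)$ to equal entry $(\pi_j(i),j+1)$. This constraint has shift $\nu+\pi_j(i)-i$.

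In version (a), take $\nu=3m$ and $S=\nu^2$, and let each $\pi_j$ be an adjacent transposition or the identity. Then $D=\{1,2,\nu-1,\nu,\nu+1\}$. In version (b), let $\nu=2^\kappa$ be the least power of two that is at least $3m$, and take $S=2\kappa-1$. The Bene\v{s} network~\cite{Benes65} gives, in polynomial time, a factorization in which each $\pi_j$ changes each row number in at most one binary digit. Then $D=\{1,2,\nu\}\cup\{\nu\pm2^i:0\leq i<\kappa\}$.

The three constraints of a clause have one violation if its entries are not all equal, and three otherwise. Thus every assignment violates at least $m$ constraints. Equality is attainable exactly when the formula is satisfiable. Finally, place two copies of the array side by side, so that $N_0=2\nu(S+1)$. Complementing all entries of a copy preserves its violations. Hence, in (i), we may use complementary assignments on the two copies.
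\end{proof}

\subsection{Intractability at Prescribed Weights}

\begin{theorem}\label{thm:exact}
There are an absolute constant $C$ and a deterministic algorithm with the following property. The input is an NAE-3SAT formula with $m\geq2$ clauses and integers $n,w$ with $3\nmid n$ that satisfy
\begin{enumerate}
\item[(a)] $w\geq Cm^3$ and $n\geq Cw$, or
\item[(b)] $w\geq Cm\log^2m$ and $n\geq Cw\log^2m$.
\end{enumerate}
In time $n^{O(1)}$, the algorithm outputs $h,s\in R_n$ such that:
\begin{enumerate}
\item[(i)] if the formula is satisfiable, then $(h,s)$ has a solution with $|e_0|=|e_1|=w$;
\item[(ii)] otherwise, $\mu(h,s)>2w$.
\end{enumerate}
In each case, $h$ depends only on $m$ and $n$. In case (a), $\cC_h$ has a parity-check matrix consisting of two circulants of weights $3$ and $23$.
\end{theorem}

\begin{proof}
Apply the corresponding version of Lemma~\ref{lem:route}, and put $\mathcal A=[0,N_0)$. Call a pair $\{q-\delta,q\}\subset\Z$ with $\delta\in D$ \emph{free} if it meets $\mathcal A$ and carries no constraint. Let $\Lambda\leq2N_0|D|$ be the number of free pairs. Put $\ell=2|D|+3$, and let $M\leq16\ell^2$ be as in Section~\ref{sec:inter}. If $C$ is large enough, then in both cases
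\[
w\geq\tfrac32N_0+\Lambda+4m,\qquad n\geq12Mw.
\]

\medskip\noindent\textbf{Phase I: construction.}
Choose padding sets $P\subseteq[w,2w)$ and $P'\subseteq[2w,3w)$ with
\[
|P|=w-\tfrac32N_0,\qquad |P'|=w-\tfrac32N_0-\Lambda-4m.
\]
We identify a finite set of integers with the polynomial that it supports. The system has the following $\ell$ components.
\begin{itemize}
\item For each $\delta\in D$, two components have $f_r=1+y^\delta$. At exponent $q$, their two targets $t_r$ have coefficients $(b,b)$ if there is a constraint $v[q-\delta]+v[q]=b$. They have coefficients $(0,1)$ if $\{q-\delta,q\}$ is free, and $(0,0)$ otherwise.
\item Three components have $f_r=1$. Their targets are $\mathcal A\cup P'$, $\mathcal A$, and $\mathcal A$.
\end{itemize}
Thus a free pair always costs one, and a constraint costs two if it is violated and zero otherwise. All targets are supported on $[0,3w)$.

Form $\Phi$ and $T$ by \eqref{eq:interleave}. Then $\deg\Phi<Mw$ and $\deg T<3Mw$. Let $g=1+x+x^2$, which is a unit by Lemma~\ref{lem:unit}, and set
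\[
h=\Phi(x^3)\,g^{-1},\qquad s=T(x^3)+h\,P(x^{3M}).
\]
A pair $(e_0,e_1)$ is a solution if and only if
\begin{equation}\label{eq:check}
g\,e_0+\Phi(x^3)\bigl(e_1+P(x^{3M})\bigr)=g\,T(x^3).
\end{equation}
The code has check polynomials $g$ and $\Phi(x^3)$, which depend only on $m$. Their weights are $3$ and $4|D|+3$, and the latter is $23$ in case (a).

\medskip\noindent\textbf{Phase II: completeness.}
Let $v$ be as in Lemma~\ref{lem:route}(i), and put
\[
e_0=\Phi(x^3)v(x^{3M})+T(x^3),\quad e_1=P(x^{3M})+g\,v(x^{3M}).
\]
This pair satisfies \eqref{eq:check}, and both polynomials have degree less than $n$. We have $|e_1|=|P|+3|v|=w$. By Lemma~\ref{lem:interleave}(i),
\[
|e_0|=c(v)=\Lambda+4m+3(N_0-|v|)+|P'|=w.
\]

\medskip\noindent\textbf{Phase III: soundness.}
Let $(e_0,e_1)$ be any solution, and put $e^*=e_1+P(x^{3M})$. For $\gamma\in\{0,1,2\}$, define $V_\gamma\in\F[y^{\pm1}]$ by
\[
V_\gamma[j]=e^*[\gamma+3j]\qquad(-Mw\leq j<3Mw),
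\]
with all other coefficients zero. The positions $\gamma+3j$ used here are distinct modulo $n$, since $n\geq12Mw$.

Fix $\gamma$, and compare the coefficients of \eqref{eq:check} at $\gamma+3j$ for $0\leq j<3Mw$. The degree bounds on $\Phi$ and $T$ give
\[
(\Phi V_\gamma+T)[j]=\sum_{i=0}^{2}e_0[\gamma+3j-i].
\]
Different values of $j$ involve disjoint triples of positions of $e_0$. Therefore
\begin{equation}\label{eq:decimate}
|\Phi V_\gamma+T|_{[0,3Mw)}\leq|e_0|.
\end{equation}

Define $v_\gamma[q]=V_\gamma[Mq]$, and let $P_0=P$ and $P_1=P_2=0$. The number of ones of $e_1$ at the positions used for $V_\gamma$ is
\[
a_\gamma=|v_\gamma+P_\gamma|+(|V_\gamma|-|v_\gamma|),
\]
and $a_0+a_1+a_2\leq|e_1|$. Put
\[
J_\gamma=3|v_\gamma+P_\gamma|+\sum_r|f_rv_\gamma+t_r|_{[0,3w)}.
\]
By \eqref{eq:decimate} and Lemma~\ref{lem:interleave}(ii) with $K=2$, we have $J_\gamma\leq|e_0|+3a_\gamma$. Summing over $\gamma$ gives
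\begin{equation}\label{eq:average}
J_0+J_1+J_2\leq3(|e_0|+|e_1|).
\end{equation}

We now bound $J_\gamma$ from below. The components with $f_r=1+y^\delta$ contribute at least $\Lambda+2\viol(v_\gamma)$. Consider next the term $3|v_\gamma+P_\gamma|$ together with the three components with $f_r=1$. Whatever the value of $v_\gamma[q]$, they contribute exactly three at each $q\in\mathcal A$, exactly three at each $q\in P_\gamma$, and at least one at each $q\in P'$. Hence
\[
J_\gamma\geq3N_0+3|P_\gamma|+|P'|+\Lambda+2\viol(v_\gamma).
\]
If the formula is unsatisfiable, then $\viol(v_\gamma)>2m$ for each $\gamma$. By \eqref{eq:average},
\[
|e_0|+|e_1|>3N_0+|P|+|P'|+\Lambda+4m=2w.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:exact}
Fix $\varepsilon>0$ and a polynomial-time computable function $w(n)$ with $n^\varepsilon\leq w(n)\leq n/C$ for all large $n$. Then $\SD^{\leq}$, $\SD^{=}$, and $\SD^{\mathrm{bal}}$ are $\mathrm{NP}$-complete, even when $n$ is prime and $w=w(n)$. Moreover, there is an explicit sequence of double circulant low-density parity-check codes for which none of these problems has polynomial-size circuits, unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.
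\end{corollary}

\begin{proof}
Apply case (a) of Theorem~\ref{thm:exact} with the least prime $n\geq(Cm^3)^{1/\varepsilon}$, for large $m$. All three answers are yes if the formula is satisfiable, and all are no otherwise. The code depends only on $m$, which gives the last assertion.
\end{proof}

The last assertion says that preprocessing the code does not help, as Bruck and Naor~\cite{BN90} showed for general codes. Case (b) adds a quantitative statement. For $w=\lfloor\sqrt n\rfloor$, it produces instances with $w=O(m\log^2m)$. Thus an algorithm with running time $2^{O(w^\delta)}$ on such instances would solve 3SAT with $m$ clauses in time $2^{O((m\log^2m)^\delta)}$.

\begin{remark}
HQC also uses three blocks, with a second equation $e_2+h'e_1=s'$. Taking $h'=0$ and $|s'|=w$ extends Corollary~\ref{cor:exact} to this case, and likewise to any fixed number of blocks.
\end{remark}

\section{Simulation of Arbitrary Linear Codes}\label{sec:sim}

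The codes of Section~\ref{sec:exact} have small minimum distance, and the gap between yes- and no-instances is additive. This section gives a reduction that preserves both the minimum distance and approximation ratios. Throughout, $\cC=\{A\ba:\ba\in\F^k\}$, where $A\in\F^{N\times k}$ has rank $k\geq1$ and $N\geq2$, and $\bb\in\F^N$ is a target.

\subsection{The Polynomial System}

Let $L$ be the least multiple of $40$ with $2^{L/2}\geq12N^3$, and put
\[
B=8L,\qquad\sigma=571,\qquad K=2^{\sigma B}.
\]
We write exponents in base $2^\sigma$. For $X\subseteq[0,B)$, let $\overline X$ be its complement in $[0,B)$, and put
\[
\langle X\rangle=\sum_{p\in X}2^{\sigma p}.
\]
The Gilbert--Varshamov greedy procedure finds, in time $2^{O(L)}$, a binary code of length $4L$ and distance at least $L$ with at least $2^{3L/4}\geq k$ words. Take $k$ of these words, and replace each bit by the pair formed by that bit and its complement. The supports of the resulting words are sets $X_1,\ldots,X_k\subseteq[0,B)$ with
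\[
|X_i|=4L,\qquad|X_j\setminus X_i|\geq L\quad(i\neq j).
\]
Let $\mathcal U$ be the family of all subsets of $[0,B)$ of size $L/20$. For $1\leq i\leq k$, $U\in\mathcal U$, and $Z\subseteq[0,B)$, define
\begin{align*}
\varphi_i&=\zeta^{\langle X_i\rangle},&\psi_i&=\zeta^{\langle\overline{X_i}\rangle},&\omega&=\zeta^{\langle[0,B)\rangle},\\
\theta_U&=\zeta^{(2^{10}-1)\langle U\rangle},&\chi_Z&=\zeta^{(2^\sigma-1)\langle Z\rangle},&\kappa(Z)&=\min_i|Z\cap X_i|.
\end{align*}
The scale of the simulation is $W=|\mathcal U|\,2^{13L}K^4$. The system has two kinds of components.
\begin{itemize}
\item \textbf{Signal components.} For each $U\in\mathcal U$ and each row $\rho$ of $A$, take $W/(|\mathcal U|2^B)$ copies of
\[
\Bigl(\theta_U\sum_{j=1}^kA_{\rho j}\psi_j,\ \ b_\rho\,\theta_U\omega\Bigr).
\]
\item \textbf{Penalty components.} For each $Z\subseteq[0,B)$, take $\lambda_Z$ copies of $(\chi_Z,0)$, where
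\[
\lambda_Z=W\,2^{-13L-\sigma(|Z|-\kappa(Z))}.
\]
\end{itemize}
All multiplicities are positive integers, and all polynomials in the system have degree less than $K$. There are at most $(N+1)W$ components. Since $L=O(\log N)$, both $K$ and $W$ are $N^{O(1)}$.

A message $\ba$ is represented by $v_{\ba}=\sum_ia_i\varphi_i$. The $\varphi_i$ have distinct degrees less than $K$, so this representation is injective. Multiplication by $\psi_j$ recovers $a_j$ as the coefficient of the heavy polynomial $\omega$. The multipliers $\theta_U$ and the penalty components are needed only for the minimum distance.

\begin{lemma}[Intended inputs]\label{lem:honest}
We have $|\theta_U\omega|=2^B$ for all $U\in\mathcal U$. For every $\ba\in\F^k$,
\begin{align*}
c(v_{\ba})+9K^4&\leq W\bigl(|A\ba+\bb|+\tfrac14\bigr),\\
c_0(v_{\ba})+9K^4&\leq W\bigl(|A\ba|+\tfrac14\bigr).
\end{align*}
\end{lemma}

\begin{proof}
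Each of the $B$ digits of the exponent of $\theta_U\omega$ is $1$ or $2^{10}$, so $|\theta_U\omega|=2^B$. Clearly $\psi_i\varphi_i=\omega$. For $i\neq j$, the exponent of $\psi_j\varphi_i$ has digit $0$ on $X_j\setminus X_i$, and digit $1$ or $2$ at the other places in $[0,B)$. It thus has at most $B-L$ binary ones. Multiplication by $\theta_U$ adds at most $10|U|=L/2$ ones, so
\[
|\theta_U\psi_j\varphi_i|\leq2^{B-L/2}\qquad(i\neq j).
\]
For the signal component indexed by $(U,\rho)$, the polynomial $f_rv_{\ba}+t_r$ equals
\[
(A\ba+\bb)_\rho\,\theta_U\omega+\sum_{i\neq j}A_{\rho j}\,a_i\,\theta_U\psi_j\varphi_i.
\]
The signal components therefore cost at most $W(|A\ba+\bb|+N^32^{-L/2})$ in total.

The exponent of $\chi_Z\varphi_i$ is
\[
(2^\sigma-1)\langle Z\setminus X_i\rangle+2^\sigma\langle Z\cap X_i\rangle+\langle X_i\setminus Z\rangle.
\]
It has at most $\sigma|Z\setminus X_i|+|X_i|\leq\sigma(|Z|-\kappa(Z))+4L$ binary ones. Hence $\lambda_Z|\chi_Z\varphi_i|\leq W2^{-9L}$. Summing over $i$ and over the $2^{8L}$ sets $Z$, the penalty components cost at most $WN2^{-L}$.

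Finally, $9K^4\leq W2^{-L}$. The three error terms add up to at most $3WN^32^{-L/2}\leq W/4$. Taking $\bb=\boldsymbol0$ gives the bound for $c_0$.
\end{proof}

\subsection{Lower Bounds for Arbitrary Inputs}

For $v\in\F[y^{\pm1}]$, $U\in\mathcal U$, and $q\in\Z$, define a message
\[
\ba^{U,q}=\bigl((\theta_U\psi_jv)[q]\bigr)_{j=1}^k.
\]
By linearity, the coefficients at $q$ of the $N$ signal products $f_rv$ belonging to $U$ form the codeword $A\ba^{U,q}$. Both lower bounds start from this observation.

\begin{lemma}[Coset weight]\label{lem:coset}
Every $v\in\F[y^{\pm1}]$ satisfies $c(v)\geq W\dist(\bb,\cC)$.
\end{lemma}

\begin{proof}
Fix $U$ and one of the $2^B$ exponents $q$ with $(\theta_U\omega)[q]=1$. The coefficients at $q$ of the $N$ polynomials $f_rv+t_r$ belonging to $U$ form the vector $A\ba^{U,q}+\bb$. Its weight is at least $\dist(\bb,\cC)$. Sum over $q$, $U$, and the copies.
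\end{proof}

For the minimum distance, we must show that many of the messages $\ba^{U,q}$ are nonzero, unless the penalty is already large. The digits of $\ord v$ decide which of the two happens.

\begin{lemma}[Minimum distance]\label{lem:dist}
Every nonzero $v\in\F[y^{\pm1}]$ satisfies $c_0(v)\geq Wd(\cC)$.
\end{lemma}

\begin{proof}
After multiplication by a power of $y$, we may assume that $v\in\F[y]$. Write $e=\ord v=\sum_pe_p2^{\sigma p}$ in base $2^\sigma$, and put
\[
Z=\{p<B:e_p=0\},\quad H=\{p<B:e_p\geq2^\sigma-2^{11}\}.
\]
Each digit $e_p$ with $p\in H$ has at least $\sigma-11=560$ binary ones.

\medskip\noindent\textbf{Case 1: $\kappa(Z)+|H|>L/40$.}
Adding $(2^\sigma-1)\langle Z\rangle$ to $e$ fills zero digits and causes no carry. Thus $\ord(\chi_Zv)$ has at least $\sigma|Z|+560|H|$ binary ones. By Lemma~\ref{lem:mcj},
\[
\lambda_Z|\chi_Zv|\geq W2^{-13L+560(\kappa(Z)+|H|)}\geq W2^L.
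\]
Since $2^L\geq N\geq d(\cC)$, this penalty alone suffices.

\medskip\noindent\textbf{Case 2: $\kappa(Z)+|H|\leq L/40$.}
Choose $i$ with $|Z\cap X_i|=\kappa(Z)$. Let $e'=e+\langle\overline{X_i}\rangle=\ord(\psi_iv)$ have digits $e'_p$, and put
\[
Y=\{p<B:e'_p=0\},\quad H'=\{p<B:e'_p\geq2^\sigma-2^{10}\}.
\]
Let $p<B$ and $p\notin H$. In the addition that defines $e'$, the digit $e_p$ receives a one if $p\notin X_i$, and a carry of at most one. It does not overflow, and $e'_p<2^\sigma-2^{10}$. Moreover, $e'_p=0$ only if $p\in Z\cap X_i$. It follows that $Y\cup H'\subseteq(Z\cap X_i)\cup H$. As $Y$ and $H'$ are disjoint,
\[
|Y|+|H'|\leq L/40.
\]

Call $U\in\mathcal U$ \emph{good} if $Y\subseteq U$ and $U\cap H'=\emptyset$. For good $U$, adding $(2^{10}-1)\langle U\rangle$ to $e'$ causes no carry between digits. In the sum, each digit in $Y$ has ten binary ones, each digit in $H'$ has at least two, and every other digit in $[0,B)$ has at least one. Lemma~\ref{lem:mcj} gives
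\begin{equation}\label{eq:good}
|\theta_U\psi_iv|\geq2^{B}\cdot512^{|Y|}\cdot2^{|H'|}.
\end{equation}

Now choose $U\in\mathcal U$ uniformly at random, and test first the elements of $Y$ and then those of $H'$ for membership. Given that the earlier tests came out as required, an element of $Y$ lies in $U$ with probability at least $(L/20-L/40)/B=1/320$. Similarly, an element of $H'$ lies in $U$ with probability at most $(L/20)/(B-L/40)\leq1/2$. Thus $U$ is good with probability at least $320^{-|Y|}2^{-|H'|}$. Together with \eqref{eq:good}, this yields
\[
\sum_{U\in\mathcal U}|\theta_U\psi_iv|\geq|\mathcal U|\,2^B.
\]
Whenever $(\theta_U\psi_iv)[q]=1$, the message $\ba^{U,q}$ is nonzero, and so $|A\ba^{U,q}|\geq d(\cC)$. Summing over $q$, $U$, and the copies shows that the signal components cost at least $Wd(\cC)$.
\end{proof}

\subsection{Minimum Distance, Approximation, and Unique Decoding}

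\begin{theorem}\label{thm:sim}
Given $A$, one can compute in deterministic polynomial time positive integers $W,n_0\leq N^{O(1)}$ with the following property. For every $\bb\in\F^N$ and every $n\geq n_0$ with $3\nmid n$, one can compute $h,s\in R_n$ in time $n^{O(1)}$, with $h$ independent of $\bb$, such that
\begin{align*}
\dist(\bb,\cC)&\leq\mu(h,s)/W\leq\dist(\bb,\cC)+\tfrac14,\\
d(\cC)&\leq d(h)/W\leq d(\cC)+\tfrac14.
\end{align*}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:fold} to the system above, with $w=W(N+1)$. For the upper bounds, apply Lemma~\ref{lem:fold}(i) and Lemma~\ref{lem:honest} to $v_{\ba}$. Here $A\ba$ is a nearest codeword in the first case and a nonzero codeword of least weight in the second. In the second case, $\iota(v_{\ba})\neq0$ by injectivity.

The upper bounds show that $\mu(h,s)\leq w$ and $d(h)\leq w$. Hence Lemma~\ref{lem:fold}(ii) applies to a lightest solution and to a lightest nonzero codeword. Lemmas~\ref{lem:coset} and~\ref{lem:dist} then give the lower bounds.
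\end{proof}

\begin{corollary}\label{cor:approx}
Deciding whether a double circulant code with prime $n$ has minimum distance at most a given integer is $\mathrm{NP}$-complete. Moreover, there is a constant $c>0$ such that, for prime $n$, both $d(h)$ and $\mu(h,s)$ are $\mathrm{NP}$-hard to approximate within a factor $n^c$ under deterministic reductions.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:sim} with a prime $n\in[n_0,2n_0]$. Then $d(\cC)=\lfloor d(h)/W\rfloor$, so the first assertion follows from Theorem~\ref{thm:known}(i). For the second, use Theorem~\ref{thm:known}(ii) with $\varepsilon=1/2$. A value at most $\tau$ is mapped to a value at most $5W\tau/4$. A value greater than $\sqrt N\tau$ is mapped to a value greater than $W\sqrt N\tau$. Since $n\leq N^{O(1)}$, the ratio $4\sqrt N/5$ is at least $n^c$ for some $c>0$ and all large $N$.
\end{proof}

\begin{corollary}\label{cor:unique}
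Unique decoding of binary linear codes reduces in deterministic polynomial time to unique decoding of double circulant codes with prime $n$. Consequently, the latter problem is $\mathrm{NP}$-hard under randomized reductions.
\end{corollary}

\begin{proof}
Suppose that $|A\ba+\bb|<d(\cC)/2$, so that $|A\ba+\bb|\leq(d(\cC)-1)/2$. Construct $(h,s)$ by Theorem~\ref{thm:sim}, with a prime $n\in[n_0,2n_0]$. By Lemmas~\ref{lem:fold}(i) and~\ref{lem:honest}, the solution with $e_1=\iota(v_{\ba})$ has weight at most
\[
W\bigl(d(\cC)/2-\tfrac14\bigr)<d(h)/2.
\]
Thus $(h,s)$ is an instance of unique decoding, and this solution is its answer. The map $\ba\mapsto\iota(v_{\ba})$ is linear and injective, so Gaussian elimination recovers $\ba$. The last assertion follows from Theorem~\ref{thm:known}(iii).
\end{proof}

\section{Discussion}\label{sec:discussion}

HQC and BIKE choose primes $n$ for which $2$ is a primitive root, so that $R_n$ is the product of $\F$ and one large field. Theorems~\ref{thm:exact} and~\ref{thm:sim} accept every sufficiently large $n$ that is not divisible by three, and hence apply to these primes. To obtain $\mathrm{NP}$-hardness for these primes alone, one needs such a prime of polynomial size above any given bound. This is an open case of Artin's conjecture, and it follows from the generalized Riemann hypothesis~\cite{Hooley67}.

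The hard instances are far from random. The codes in Theorem~\ref{thm:exact} have very sparse parity checks, and the polynomial blow-up in Theorem~\ref{thm:sim} has a large degree, which we have not tried to reduce. Neither theorem gives a bound for a uniformly chosen $h$ or for concrete parameter sets.

A typical HQC instance has two features at once: its error weight has order $\sqrt n$, and this weight is below half the minimum distance. Corollary~\ref{cor:exact} provides the first feature and Corollary~\ref{cor:unique} the second. Our reductions do not provide both together, which suggests the following question.

\begin{conj}
Unique decoding of double circulant codes with prime $n$ is $\mathrm{NP}$-hard under randomized reductions, even for errors with $|e_0|=|e_1|=\lfloor\sqrt n\rfloor$.
\end{conj}

A proof along the present lines would need a version of Lemma~\ref{lem:fold} in which $n$ is at most quadratic in the weight. Phase~III of Theorem~\ref{thm:exact} achieves a comparable economy for the coset weight, but it gives no lower bound on the minimum distance.

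\section{Conclusion}\label{sec:conclusion}

We have determined the worst-case complexity of the basic decoding problems for binary double circulant codes with prime circulant size $n$:
\begin{itemize}
\item[(i)] Syndrome decoding is $\mathrm{NP}$-complete under the weight conventions of HQC and BIKE, for every prescribed weight between $n^\varepsilon$ and $n/C$, and even for a fixed family of codes.
\item[(ii)] Every binary linear code is simulated by a double circulant code of polynomial length. Hence minimum distance is $\mathrm{NP}$-complete, minimum distance and coset weight are $\mathrm{NP}$-hard to approximate within $n^c$, and unique decoding is $\mathrm{NP}$-hard under randomized reductions.
\end{itemize}
In both reductions, one circulant block carries the instance and the other makes its unintended shifts unprofitable.

\end{document}
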